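\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\O{\mathcal{O}}
\def\pp{\mathbb{P}}
\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\rr{\mathbb{R}}
\def\A{\mathbb{A}}
\def\qbar{\overline{\mathbb{Q}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Integral points on complements of K3 surfaces in Fano threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether integral points are potentially dense on the complement of an anticanonical K3 surface $D$ in a Fano threefold $X$ of Picard number one. When $X$ is the Mukai--Umemura threefold, we prove that they are for every smooth $D$ containing at most two lines. For a general $D$, density already holds over the ring of integers of the field of definition. When $X$ is the quintic del Pezzo threefold, we prove potential density for a set of smooth surfaces $D$ that is dense in $|-K_X|$ in the Euclidean topology. These appear to be the first results of this kind with smooth boundary. Finally, we prove potential density on the complement of every Kummer quartic in $\pp^3$.
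\end{abstract}

\section{Introduction}

The subject of this paper is the abundance of integral points on affine threefolds $X\setminus D$ with $K_X+D\sim 0$. In dimension one the only such affine variety is $\mathbb{G}_m$, and Dirichlet's unit theorem gives it infinitely many integral points over a suitable number field. The corresponding question in higher dimensions goes back to Hassett and Tschinkel \cite{HT}, and Campana's conjectures \cite{Ca} predict a positive answer.

\begin{question}\label{main}
Let $X$ be a smooth projective variety over a number field and let $D\in|-K_X|$ be a normal crossings divisor. Are integral points on $X\setminus D$ potentially dense?
\end{question}

For del Pezzo surfaces the answer is known. Beukers \cite{Be} treated the complement of a smooth plane cubic, Hassett and Tschinkel \cite{HT} extended his method to smooth anticanonical curves on other del Pezzo surfaces, and Coccia \cite{Co} completed the picture.

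Much less is known for Fano threefolds of Picard number one. Corvaja and Zucconi \cite{CZ} proved potential density for several reducible boundaries, such as the union in $\pp^3$ of a smooth quadric and two planes, or of two quadrics through a smooth conic. McKinnon and Roth \cite{MR} studied complements of subsets of codimension two. We know of no earlier case in which $X$ is a Fano threefold of Picard number one and $D$ is smooth, and hence a K3 surface.

Our main result answers Question \ref{main} for the general anticanonical surface in one such threefold. Let $X_{22}\subset\pp^{13}$ be the Mukai--Umemura threefold, with the model over $\qq$ recalled in Section \ref{sec:structure}.

\begin{theorem}\label{thm:MU}
Let $D\in|-K_{X_{22}}|$ be a smooth surface defined over a number field $k$.
\begin{itemize}
\item[(i)] If $D$ contains at most one line over $\bar k$, then $X_{22}\setminus D$ has a model over $\O_k$ whose $\O_k$-points are Zariski dense.
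\item[(ii)] If $D$ contains at most two lines over $\bar k$, then integral points on $X_{22}\setminus D$ are potentially dense.
\end{itemize}
\end{theorem}

Part (i) requires no field extension and no inverted primes. The surfaces excluded in (ii) form a set of codimension three in $|-K_{X_{22}}|\cong\pp^{13}$. A line on a K3 surface has self-intersection $-2$, so we obtain:

\begin{corollary}
If $D\in|-K_{X_{22}}|$ is a smooth surface over $\qbar$ of Picard number one, then integral points on $X_{22}\setminus D$ are potentially dense.
\end{corollary}

Such surfaces exist, by the Noether--Lefschetz theorem \cite{Mo} and specialization \cite[Theorem 1.1]{MP}.

For the quintic del Pezzo threefold $X_5\subset\pp^6$, we show that potential density holds arbitrarily close to every anticanonical surface.

\begin{theorem}\label{thm:V5}
The smooth surfaces $D\in|-K_{X_5}|$ defined over $\qbar$ for which integral points on $X_5\setminus D$ are potentially dense form a dense subset of $|-K_{X_5}|(\cc)$ in the Euclidean topology.
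\end{theorem}

For $\pp^3$ we do not reach smooth quartics, but we can treat K3 surfaces with nodes.

\begin{theorem}[cf. Theorem \ref{thm:quartic}]\label{thm:Kummer}
If $D\subset\pp^3$ is a Kummer quartic defined over $\qbar$, then integral points on $\pp^3\setminus D$ are potentially dense.
\end{theorem}

Question \ref{main} remains open in general. In particular, we do not settle it for every smooth anticanonical surface in any of these three threefolds.

The proofs spread integral points along rational curves that meet $D$ at most twice, a technique due to Beukers and to Hassett and Tschinkel. We use the conics on $X_{22}$ and the lines on $X_5$. These curves are not the fibers of a map. Six conics, respectively three lines, pass through a general point, and none of them need be defined over the field of the point. The main observation is that this difficulty disappears along the surface $\Sigma$ complementary to the open $\SL_2$-orbit. A general point of $\Sigma$ lies on a distinguished curve of the family that leaves $\Sigma$, and these curves cover the threefold. It therefore suffices to find a dense set of integral points on $\Sigma\setminus D$. On $X_{22}$ this surface is ruled by affine lines. On $X_5$ it is ruled by copies of $\mathbb{G}_m$, and we construct a section of the ruling for a dense set of $D$ by means of a Betti map.

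Section 2 fixes notation, and Section 3 contains the lemmas that produce integral points. Section 4 recalls the geometry that we need. The three theorems are proved in Section 5. Section 6 gives examples, and Section 7 lists cases left open.

\section{Definitions and Notation}

Let $k$ be a number field and let $S$ be a finite set of places of $k$ containing the archimedean ones. We write $\O_{k,S}$ for the ring of $S$-integers. We call the pair $(k,S)$ \emph{large} if $k$ has a complex place and $|S|\ge2$. Every pair can be enlarged to a large one.

Let $X$ be a projective variety over $k$ and let $D$ be an ample effective divisor, so that $U=X\setminus D$ is affine. Once a closed embedding $U\subset\A^N$ over $k$ is fixed, an \emph{integral point} is a point of $U(k)$ whose coordinates lie in $\O_{k,S}$. These are the $\O_{k,S}$-points of the closure of $U$ in $\A^N_{\O_{k,S}}$, which we call a \emph{model} of $U$. Integral points are \emph{potentially dense} if they become Zariski dense after a finite enlargement of $k$ and $S$. This property is independent of the embedding.

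We denote by $M_d$ the space of binary forms of degree $d$ in $x,y$. For $p=p_0x+p_1y$ and $q=q_0x+q_1y$ in $M_1$ we put
\[
\Delta(p,q)=p_0q_1-p_1q_0.
\]
We also write $p_t=x+ty$, where $t$ is a parameter.

\section{Integral points}

\subsection{Curves}

We use the following case of a theorem of Alvanos, Bilu and Poulakis \cite[Theorem 1.1]{ABP}. We include the proof because it matters that the model does not depend on the curve.

\begin{lemma}\label{lem:curve}
Let $C\subset X$ be a smooth curve of genus zero defined over $k$ and containing an integral point $P$ of $U$. Then $C$ contains infinitely many integral points in each of the following cases:
\begin{itemize}
\item[(a)] $C\cap D$ is a single point;
\item[(b)] $C\cap D$ consists of two $k$-rational points, and $|S|\ge2$;
\item[(c)] $C\cap D$ consists of two points conjugate over a quadratic extension of $k$ in which some place of $S$ splits.
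\end{itemize}
In particular, if $(k,S)$ is large, it suffices that $C$ meet $D$ in at most two points.
\end{lemma}

\begin{proof}
In case (a), identify $C\setminus D$ with $\A^1$ so that $P=0$. The coordinates of $\A^N$ become polynomials over $k$ with constant terms in $\O_{k,S}$. They take values in $\O_{k,S}$ at all multiples of a suitable positive integer.

In the other cases $C\setminus D$ is a torsor under a one-dimensional torus, and it has a rational point. It is therefore isomorphic over $k$ to a conic $a^2-db^2=1$ with $0\ne d\in\O_k$ and $P=(1,0)$. The coordinates of $\A^N$ become polynomials in $a-1$ and $b$ with constant terms in $\O_{k,S}$. Under (b) or (c), Dirichlet's unit theorem shows that the group of solutions $(a,b)\in\O_{k,S}^2$ is infinite. The solutions congruent to $(1,0)$ modulo a suitable positive integer form a subgroup of finite index, and they give integral points.

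The last assertion holds because a complex place splits in every quadratic extension.
\end{proof}

\subsection{Families of curves}

The next lemma is combined with Lemma \ref{lem:curve} as in \cite{Be,HT}; for pencils of plane curves, see also \cite[\S3.4]{LY}.

\begin{lemma}\label{lem:family}
Let $W$ be an irreducible variety and let $\Psi:W\times\pp^1\to X$ be a dominant morphism. Suppose that $\Psi(\{w\}\times\pp^1)$ contains infinitely many integral points of $U$ for all $w$ in a Zariski dense subset of $W$. Then the integral points of $U$ are Zariski dense.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be the closure of the set of integral points. The closed set $\Psi^{-1}(Y)$ contains $\{w\}\times\pp^1$ for a dense set of $w$, so it equals $W\times\pp^1$. Hence $Y=X$.
\end{proof}

\section{Structure of the threefolds and their boundaries}\label{sec:structure}

\subsection{The Mukai--Umemura threefold}

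Let $X_{22}\subset\pp(M_{12}\oplus M_0)=\pp^{13}$ be the closure of the $\SL_2$-orbit of the point
\[
[\,xy(x^{10}+11x^5y^5-y^{10}):1\,].
\]
It is defined over $\qq$.

\begin{theorem}[Mukai--Umemura \cite{MU}; see also {\cite[\S5]{CS}}]\label{thm:structure22}
The variety $X_{22}$ is a smooth Fano threefold of degree $22$ whose Picard group is generated by the canonical class. It is embedded by the complete anticanonical system. Its intersection with the hyperplane $\pp(M_{12})$ is the surface
\[
\Sigma=\{[p^{11}q:0]\ :\ p,q\in M_1\setminus\{0\}\}.
\]
The lines on $X_{22}$ are the curves $L_p\subset\Sigma$ obtained by fixing $p$.
\end{theorem}

For linearly independent $p,q\in M_1$, let $\Gamma_{p,q}$ be the smooth conic parametrized by
\begin{equation}\label{eq:conic}
(a:b)\longmapsto\big[\,a^2p^{11}q+11ab\,p^6q^6-b^2pq^{11}\ :\ ab\,\Delta(p,q)^6\,\big].
\end{equation}
These are closures of torus orbits, as in \cite{KP}. At $(a:b)=(1:1)$ we obtain a point of the open orbit, and every point of that orbit arises in this way. Replacing $(p,q)$ by $(\lambda_1p,\lambda_2q)$ has the same effect as replacing $(a:b)$ by $(\lambda_1^5a:\lambda_2^5b)$. It follows that $\Gamma_{p,q}$ lies in $X_{22}$, that it depends only on $([p],[q])\in\pp^1\times\pp^1$, and that these conics cover the open orbit. The conic $\Gamma_{p,q}$ meets $\Sigma$ exactly at $[p^{11}q:0]$ and $[pq^{11}:0]$, so it determines the unordered pair $\{[p],[q]\}$.

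\subsection{The quintic del Pezzo threefold}

Let $X_5\subset\pp(M_6)=\pp^6$ be the closure of the $\SL_2$-orbit of $[xy(x^4-y^4)]$.

\begin{theorem}[Mukai--Umemura \cite{MU}; see also {\cite[Chapter 3]{IP}}]\label{thm:structure5}
The variety $X_5$ is a smooth, projectively normal Fano threefold of degree $5$. Its Picard group is generated by the hyperplane class $H$, and $-K_{X_5}=2H$.
\end{theorem}

For independent $p,q\in M_1$, let $\Lambda_{p,q}$ be the line
\[
(a:b)\longmapsto[\,a\,p^5q+b\,pq^5\,].
\]
Rescaling $p$ and $q$ shows that its points with $ab\ne0$ lie in the open orbit. Thus these lines lie in $X_5$, and they cover the open orbit. In particular $X_5$ contains all the points $[p^5q]$, and hence also the lines $L_p=\{[p^5q]:q\in M_1\setminus\{0\}\}$. The family of lines on $X_5$ is studied in \cite{FN}.

\subsection{Kummer quartics}

A Kummer quartic is a quartic surface in $\pp^3$ with sixteen nodes and no other singularities. We use its classical irrational equation $\sqrt{w_1}+\sqrt{w_2}+\sqrt{w_3}=0$.

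\begin{theorem}[Kummer; see \cite{Hu}]\label{thm:irrational}
Over an algebraically closed field of characteristic zero, every Kummer quartic has an equation
\begin{equation}\label{eq:irrational}
w_1^2+w_2^2+w_3^2-2w_1w_2-2w_2w_3-2w_3w_1=0,\qquad w_i=\ell_im_i,
\end{equation}
where the $\ell_i$ and $m_i$ are linear forms.
\end{theorem}

\section{Integral points on the threefolds}

\subsection{The Mukai--Umemura threefold}

By Theorem \ref{thm:structure22}, an anticanonical surface $D$ defined over $k$ is cut out by a linear form
\[
\lambda(\varphi,z)=\ell(\varphi)+cz,\qquad(\varphi,z)\in M_{12}\oplus M_0,
\]
with coefficients in $k$. We identify $U=X_{22}\setminus D$ with the locus $\lambda=1$ in the affine cone over $X_{22}$. Put
\[
f(p)=\ell(p^{12}).
\]
Twelfth powers span $M_{12}$, so $f=0$ only if $\ell=0$, that is, only if $D\supset\Sigma$. The derivative of $f$ at $p$ in the direction $q$ is $12\,\ell(p^{11}q)$. Hence $L_p\subset D$ if and only if $[p]$ is a multiple root of $f$. This gives the codimension count stated after Theorem \ref{thm:MU}.

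The restriction of $\lambda$ to the conic \eqref{eq:conic} is $Aa^2+Bab+Cb^2$, where
\begin{equation}\label{eq:ABC}
A=\ell(p^{11}q),\qquad B=11\,\ell(p^6q^6)+c\,\Delta(p,q)^6,\qquad C=-\ell(pq^{11}).
\end{equation}
The discriminant $\delta=B^2-4AC$ has bidegree $(12,12)$ in $(p,q)$, and
\begin{equation}\label{eq:diagonal}
\delta(p,p)=125\,f(p)^2 .
\end{equation}
The proof rests on the fact that $A$ is linear in $q$.

\begin{proof}[Proof of Theorem \ref{thm:MU}]
In both parts $D$ contains only finitely many lines, so $f\ne0$.

We begin with (i), and take $S$ to be the set of archimedean places. If $D$ contains a line, then that line is defined over $k$, and after applying an element of $\SL_2(k)$ we may assume that it is $L_y$. Thus the polynomials
\[
g_0(t)=\ell(p_t^{11}x),\qquad g_1(t)=\ell(p_t^{11}y)
\]
have no common zero in $\bar k$. Choose $u_0,u_1\in k[t]$ with $u_0g_0+u_1g_1=1$, and put
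\[
w_t=-g_1(t)x+g_0(t)y,\qquad q_{t,s}=u_0(t)x+u_1(t)y+s\,w_t .
\]
Then $A(p_t,w_t)=0$ and $A(p_t,q_{t,s})=1$. Therefore
\[
\xi(t,s)=(p_t^{11}q_{t,s},\,0)
\]
is a polynomial map $\A^2\to U$. Multiply the coordinates of $U$ by a common denominator of the coefficients of $\xi$. This fixes the model, and all points of $\xi(\zz^2)$ are now integral.

Since $\Delta(u_0x+u_1y,w_t)=1$, the map $(t,s)\mapsto([p_t],[q_{t,s}])$ is birational from $\A^2$ to $\pp^1\times\pp^1$ over $k$. Let $W\subset\A^2$ be the dense open set on which $p_t$ and $q_{t,s}$ are independent. The conics $\Gamma_{t,s}=\Gamma_{p_t,q_{t,s}}$ define a dominant morphism $W\times\pp^1\to X_{22}$. For $(t,s)\in W\cap\zz^2$, the conic $\Gamma_{t,s}$ is defined over $k$ and contains the integral point $\xi(t,s)$. It meets $D$ in the zeros of a binary quadratic form of discriminant
\[
d(t,s)=\delta(p_t,q_{t,s}).
\]
By Lemma \ref{lem:family}, it remains to check the hypotheses of Lemma \ref{lem:curve} for a Zariski dense set of $(t,s)\in\zz^2$.

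We first control the sign of $d$. As polynomials in $s$, the coefficients $B(p_t,q_{t,s})$ and $C(p_t,q_{t,s})$ have degrees at most $6$ and $11$. Their terms of those degrees have coefficients $B(p_t,w_t)$ and $C(p_t,w_t)$. These two polynomials in $t$ are not both zero. Indeed, $\Delta(p_t,w_t)=f(p_t)$ is not identically zero, so if both vanished, then $D$ would contain the nonconstant family of conics $\Gamma_{p_t,w_t}$. This is impossible, because a K3 surface in characteristic zero is not uniruled.

It follows that, for all but finitely many $t\in\zz$, the polynomial $d(t,s)=B^2-4C\in k[s]$ either has degree $12$ and a square leading coefficient, or has degree $11$. Fix an archimedean place $v$ of $k$. For each such $t$ there is then a half-line $I_t\subset\zz$ on which $d(t,s)$ is nonzero, and positive at $v$ if $v$ is real. For $s\in I_t$, either $d(t,s)$ is a square in $k$ or $v$ splits in $k(\sqrt{d(t,s)})$. If $k$ has at least two archimedean places, then case (b) or (c) of Lemma \ref{lem:curve} applies to all these pairs in $W$, and they are Zariski dense.

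Suppose instead that $k$ has one archimedean place. Then $\sqrt5\notin k$, so by \eqref{eq:diagonal} the form $\delta$ is not the square of a form over $k$. By unique factorization and the birationality noted above, $d$ is not a square in $k(t,s)$. We apply Hilbert's irreducibility theorem twice, in the form asserting that the exceptional rational integers have density zero \cite[Chapter 9]{Se}. For infinitely many $t\in\zz$ the polynomial $d(t,s)$ is not a square in $k[s]$. For each of these $t$, with finitely many exceptions, there are infinitely many $s\in I_t$ such that $d(t,s)$ is not a square in $k$. These pairs are Zariski dense, and case (c) of Lemma \ref{lem:curve} applies to those in $W$. This proves (i).

For (ii), we may assume that $D$ contains exactly two lines. After extending $k$ and applying an element of $\SL_2(k)$, they are $L_x$ and $L_y$. Now $g_0$ and $g_1$ have no common zero with $t\neq0$, so we can choose $u_0,u_1\in k[t,t^{-1}]$. The same formulas define a morphism $\xi:\mathbb{G}_m\times\A^1\to U$. Enlarge $(k,S)$ so that it is large and the coefficients of $\xi$ lie in $\O_{k,S}$. Then $\xi(t,s)$ is integral for all $(t,s)$ in the Zariski dense set $\O_{k,S}^*\times\zz$. Lemmas \ref{lem:curve} and \ref{lem:family}, applied to the conics $\Gamma_{t,s}$, finish the proof.
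\end{proof}

\subsection{The quintic del Pezzo threefold}

Let $\mathcal{Q}$ be the space of quadratic forms on $M_6$. For $Q\in\mathcal{Q}$, let $D_Q\subset X_5$ be its zero locus, and let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle w,w\rangle=Q(w)$. Put
\[
r(t)=p_t^6=\sum_{i=0}^6t^ie_i,\qquad e_i=\binom6i x^{6-i}y^i .
\]
The line $L_{p_t}$ is spanned by $r(t)$ and $r'(t)$. We have
\[
Q(ur+vr')=\alpha u^2+2\beta uv+\gamma v^2,
\]
where
\[
\alpha=\langle r,r\rangle,\qquad \beta=\langle r,r'\rangle=\tfrac12\alpha',\qquad \gamma=\langle r',r'\rangle .
\]
Set $\delta_Q=\beta^2-\alpha\gamma$. This is a quadratic expression in the coordinates $(j-i)t^{i+j-1}$, $i<j$, of $r\wedge r'$. Hence $\deg\delta_Q\le20$.

\subsubsection{Reduction to a polynomial equation}

\begin{lemma}\label{lem:section}
Let $Q$ be defined over $\qbar$. Suppose that there are $u,v\in\qbar[t]$ with
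\begin{equation}\label{eq:section}
\alpha u^2+2\beta uv+\gamma v^2\in\qbar^{\,*}.
\end{equation}
Then integral points on $U=X_5\setminus D_Q$ are potentially dense.
\end{lemma}

\begin{proof}
The map $t\mapsto[ur+vr']$ is a morphism $\A^1\to U$, so its affine coordinates are polynomials in $t$. Choose a large pair $(k,S)$ such that everything is defined over $k$ and these polynomials have coefficients in $\O_{k,S}$. For every $t\in\zz$, the line $L_{p_t}$ then contains an integral point. A line not contained in $D_Q$ meets it in at most two points, so $L_{p_t}$ contains infinitely many integral points by Lemma \ref{lem:curve}.

Consequently, the pairs $(t,t')\in k^2$ with $t\neq t'$ for which $[p_t^5p_{t'}]$ is integral are Zariski dense in $\A^2$. For each such pair, the line $\Lambda_{p_t,p_{t'}}$ is defined over $k$ and passes through this integral point. It too contains infinitely many integral points, and Lemma \ref{lem:family} applies.
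\end{proof}

\subsubsection{A family of Jacobians}

Let $\mathcal{B}\subset\mathcal{Q}$ be the Zariski open set on which $\delta_Q$ is squarefree of degree $20$. The proof of Lemma \ref{lem:betti} below exhibits a point of $\mathcal{B}$. For $Q\in\mathcal{B}$, let $C_Q$ be the smooth projective curve of genus $9$ with affine equation
\[
\eta^2=\delta_Q(t),
\]
and let $J_Q$ be its Jacobian. The curve has two points $\infty_+$ and $\infty_-$ at infinity. A labeling of them is a point over $Q$ of an \'etale double cover $\widetilde{\mathcal{B}}\to\mathcal{B}$.

Let $\mathcal{B}'\subset\mathcal{B}$ be the open set on which, in addition, $\alpha$ is squarefree of degree $12$. It is dense, since every polynomial of degree at most $12$ occurs as $\alpha$. For $Q\in\mathcal{B}'$, let $Z_Q$ be the sum of the twelve points $(t_i,-\beta(t_i))\in C_Q$ with $\alpha(t_i)=0$. Define
\[
\theta(Q)=[\infty_+-\infty_-],\qquad \mu(Q)=[Z_Q-6\infty_+-6\infty_-].
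\]
These are algebraic sections, defined over $\qq$, of the relative Jacobian over $\widetilde{\mathcal{B}}$ and over $\mathcal{B}'$ respectively.

\begin{lemma}\label{lem:principal}
If $Q\in\mathcal{B}'(\qbar)$ and $\mu(Q)+n\theta(Q)=0$ for some $n\in\zz$, then \eqref{eq:section} has a solution.
\end{lemma}

\begin{proof}
There is a function $h$ on $C_Q$, defined over $\qbar$, whose divisor on the affine part is $Z_Q$. Write $h=h_0+v\eta$ with $h_0,v\in\qbar[t]$. The polynomial $h_0-v\beta$ vanishes at every root of $\alpha$, so $h_0=u\alpha+v\beta$ with $u\in\qbar[t]$. The norm of $h$ is
\[
h_0^2-\delta_Qv^2=\alpha\,(\alpha u^2+2\beta uv+\gamma v^2).
\]
Its divisor on $\A^1$ is the image of $Z_Q$, which is the divisor of $\alpha$. The second factor is therefore a nonzero constant.
\end{proof}

Locally on $\mathcal{B}(\cc)$, choose a flat basis of $H_1(C_Q,\zz)$. It identifies $J_Q$ with $\rr^{18}/\zz^{18}$. A holomorphic section $\sigma$ of the relative Jacobian then lifts locally to a real analytic map $b_\sigma$ with values in $\rr^{18}$, called its \emph{Betti map}. The use of such maps to prove density of torsion values, and of solvable polynomial Pell equations, is due to Corvaja, Masser and Zannier \cite{CMZ}, Lawrence \cite{La}, and Andr\'e, Corvaja and Zannier \cite{ACZ}, among others. We need to compute the rank for our particular family.

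\begin{lemma}\label{lem:betti}
The map $b_\theta$ is a submersion on a dense open subset of $\mathcal{B}(\cc)$.
\end{lemma}

\begin{proof}
The rank of $b_\theta$ does not depend on the local choices or on the labeling of $\infty_\pm$. Since $\mathcal{B}(\cc)$ is connected and $b_\theta$ is real analytic, it suffices to find one point at which the rank is $18$.

Let $z_0,\dots,z_6$ be the coordinates dual to $e_0,\dots,e_6$, and take $Q_0=2z_0z_1+2z_5z_6$. For this form,
\[
\alpha=2t+2t^{11},\qquad\beta=1+11t^{10},\qquad\gamma=60t^9,
\]
and
\[
\delta_{Q_0}=t^{20}-98t^{10}+1=T_0^2-2400,\qquad T_0=t^{10}-49 .
\]
Thus $Q_0\in\mathcal{B}$. For $Q$ near $Q_0$, let $T$ be the polynomial part of $\sqrt{\delta_Q}$ at infinity, with the branch chosen so that $T=T_0$ at $Q_0$. Write
\[
T^2-\delta_Q=R=R_0+R_1t+\dots+R_9t^9 .
\]
The coefficients of $T$ and $R$ are holomorphic in $Q$, and $R=2400$ at $Q_0$.

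We first show that $dR_1,\dots,dR_9$ are linearly independent at $Q_0$. Vary $Q$ in the direction $2z_iz_j$, and put $n=i+j$. Then
\[
\dot\alpha=2t^n,\qquad\dot\beta=nt^{n-1},\qquad\dot\gamma=2ij\,t^{n-2},
\]
so that
\[
\dot\delta=2\beta\dot\beta-\dot\alpha\gamma-\alpha\dot\gamma
=t^{n-1}\big((2n-4ij)+(22n-120-4ij)\,t^{10}\big).
\]
Since $\dot R=2T_0\dot T-\dot\delta$ has degree at most $9$, it is the remainder of $-\dot\delta$ modulo $t^{10}-49$. For $2\le n\le10$ this gives
\[
\dot R=-40\,(27n-5ij-147)\,t^{n-1}.
\]
If $n\neq6$, the integer $27n-5ij-147$ is not divisible by $5$. If $n=6$, it equals $15$ for $(i,j)=(0,6)$. Hence each of $t,\dots,t^9$ occurs as $\dot R$ up to a nonzero factor, which proves the independence.

We next relate the $R_i$ to $\theta$. Let $\infty_+$ be the point at which $\eta/T=1$, and let $\tau=1/t$ be the local parameter there. The only pole of $T-\eta$ is a pole of order $10$ at $\infty_-$. On a fixed small disc about $\infty_+$, the function $T-\eta=R/(T+\eta)$ is a unit times
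\[
R_0\tau^{10}+R_1\tau^9+\dots+R_9\tau .
\]
For $Q$ near $Q_0$, the ten roots $\tau_1,\dots,\tau_{10}$ of this polynomial lie in the disc. They give all the zeros $P_1,\dots,P_{10}$ of $T-\eta$. Therefore
\[
10\,\theta(Q)=-\sum_{j=1}^{10}[P_j-\infty_+].
\]
The forms $t^{9-m}dt/\eta$, $1\le m\le9$, are a basis of the holomorphic differentials. Their primitives vanishing at $\infty_+$ have expansions $\sum_{n\ge m}c_{mn}(Q)\tau^n$ with $c_{mm}(Q)\ne0$. Thus $10\theta$ has a holomorphic logarithm $E=(E_1,\dots,E_9)$ given by
\[
E_m(Q)=-\sum_{n\ge m}c_{mn}(Q)\,s_n(Q),\qquad s_n=\tau_1^n+\dots+\tau_{10}^n .
\]
These series converge uniformly near $Q_0$. All the $s_n$ vanish at $Q_0$, and there Newton's identities give
\[
ds_n=-\frac{n}{2400}\,dR_n\quad(1\le n\le9),\qquad ds_n=0\quad(n\ge10).
\]
So $dE$ is obtained from $(dR_1,\dots,dR_9)$ by an invertible triangular matrix. In particular, $dE$ is surjective at $Q_0$.

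Finally, write $E=\Omega\, b$, where $\Omega(Q):\rr^{18}\to\cc^9$ is the real linear isomorphism given by the periods. Then $b$ differs from $10\,b_\theta$ by a constant. Since $E(Q_0)=0$, we have $b(Q_0)=0$, and hence $dE=\Omega\,db$ at $Q_0$. Thus $db_\theta$ is surjective there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V5}]
By Theorem \ref{thm:structure5}, the restriction map $\mathcal{Q}\to H^0(X_5,-K_{X_5})$ is surjective. It therefore suffices to show that every nonempty Euclidean open set $\mathcal{V}\subset\mathcal{Q}(\cc)$ contains a form $Q$ over $\qbar$ for which $D_Q$ is a smooth surface and Lemma \ref{lem:principal} applies. After shrinking $\mathcal{V}$, we may assume that $\mathcal{V}\subset\mathcal{B}'(\cc)$, that $D_Q$ is a smooth surface for all $Q\in\mathcal{V}$, and that $b_\theta$ and $b_\mu$ are defined on $\mathcal{V}$. By Lemma \ref{lem:betti}, we may also assume that $b_\theta$ is a submersion.

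Choose a continuous section $\iota:K\to\mathcal{V}$ of $b_\theta$ over a closed ball $K\subset\rr^{18}$ with center $a_0$ and radius $\varepsilon>0$. For large $n$ we have $|b_\mu\circ\iota|\le n\varepsilon/2$ on $K$, and there is $m\in\zz^{18}$ with $|m/n-a_0|\le\varepsilon/2$. The continuous map
\[
a\longmapsto\frac{m-b_\mu(\iota(a))}{n}
\]
sends $K$ into itself. By Brouwer's theorem it has a fixed point $a$. At $Q=\iota(a)$ we have $b_\mu+nb_\theta=m$, so $\mu(Q)+n\theta(Q)=0$.

The equation $\mu+n\theta=0$ defines a closed algebraic subset over $\qbar$ of the part of $\widetilde{\mathcal{B}}$ above $\mathcal{B}'$. The $\qbar$-points of such a set are dense in its complex points. Hence the equation also has a solution $Q\in\mathcal{V}$ defined over $\qbar$. Lemmas \ref{lem:principal} and \ref{lem:section} now give the result.
\end{proof}

\subsection{Complement of a Kummer quartic}

In view of Theorem \ref{thm:irrational}, the following statement implies Theorem \ref{thm:Kummer}.

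\begin{theorem}\label{thm:quartic}
Let $D\subset\pp^3$ be a quartic surface over $\qbar$ with an equation of the form \eqref{eq:irrational}. Suppose that $D$ has only finitely many singular points and is not a cone. Then integral points on $\pp^3\setminus D$ are potentially dense.
\end{theorem}

\begin{proof}
Put $G=w_3-w_1-w_2$, $H_1=\ell_1m_2$ and $H_2=\ell_2m_1$. The left side of \eqref{eq:irrational} is $F=G^2-4H_1H_2$. The quadrics $G,H_1,H_2$ are linearly independent, since otherwise $F$ would be a product of two quadrics. Define
\begin{equation}\label{eq:quadrics}
Q_\rho=\rho^2H_1-\rho G+H_2=(\rho\ell_1+\ell_2)(\rho m_2+m_1)-\rho\,\ell_3m_3 .
\end{equation}
Then
\begin{equation}\label{eq:contact}
F=(2\rho H_1-G)^2-4H_1Q_\rho .
\end{equation}

We claim that $Q_\rho$ is nondegenerate for all but finitely many $\rho$. If not, there is a nonzero polynomial vector $e(\rho)$ in the kernel of $Q_\rho$. Differentiating $Q_\rho(e(\rho))=0$ shows that $2\rho H_1-G$ vanishes at $e(\rho)$. By \eqref{eq:contact}, $[e(\rho)]$ is a singular point of $D$, so it is independent of $\rho$. It then lies in the kernels of $G$, $H_1$ and $H_2$, and $D$ is a cone. This proves the claim.

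Let $Y_\rho$ be the surface $Q_\rho=0$. Fix $\rho\in\qq^*$ with $Y_\rho$ smooth. Choose a large pair $(k,S)$ such that the $\ell_i$ and $m_i$ are defined over $k$ and $Y_\rho$ contains an integral point of $\pp^3\setminus D$.

Suppose that $\sigma\in k^*$ and that $Y_\sigma$ is smooth and contains an integral point. By \eqref{eq:quadrics}, both rulings of $Y_\sigma$ are defined over $k$. By \eqref{eq:contact}, a line in $Y_\sigma$ that is not contained in $D$ meets $D$ in at most two points. Apply Lemma \ref{lem:curve} to the line of the first ruling through the given point, and then to the lines of the second ruling through the resulting points. We find that integral points are Zariski dense in $Y_\sigma$.

In particular they are dense in $Y_\rho$. A point $P\in Y_\rho(k)$ with $H_1(P)\ne0$ also lies on $Y_{\sigma(P)}$, where
\[
\sigma(P)=\frac{H_2(P)}{\rho H_1(P)}\in k
\]
is the second root of the quadratic equation $Q_\sigma(P)=0$. The function $\sigma$ is nonconstant on $Y_\rho$, by the independence of $G,H_1,H_2$. It therefore takes infinitely many values at integral points of $Y_\rho$. Thus integral points are dense in infinitely many of the pairwise distinct quadrics $Y_\sigma$, and hence in $\pp^3$.
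\end{proof}

\section{Examples}

We first give a case of Theorem \ref{thm:MU} in which the obvious model over $\zz$ suffices.

\begin{example}
Let $\ell(\varphi)$ be the sum of the coefficients of $x^{12}$ and $y^{12}$ in $\varphi$. For $c\in\zz$, let $D_c\subset X_{22}$ be given by $\ell(\varphi)+cz=0$. The base locus of this pencil lies in $\Sigma$. Under the surjection $\pp^1\times\pp^1\to\Sigma$, each $D_c$ pulls back to the smooth curve $p_0^{11}q_0+p_1^{11}q_1=0$, so $D_c$ is smooth along $\Sigma$. By Bertini's theorem, $D_c$ is smooth for all but finitely many $c$. It contains no line, since $f=p_0^{12}+p_1^{12}$ has simple roots.

Here $g_0=1$ and $g_1=t^{11}$, so we may take
\[
p=x+ty,\qquad q=q_0x+sy,\qquad q_0=1-st^{11}.
\]
No denominators occur. By \eqref{eq:ABC}, the equation $\lambda=1$ on the conic through $[p^{11}q:0]$ is the Pell equation
\[
a^2+\big(11q_0^6+11t^6s^6+c(s-tq_0)^6\big)\,ab-\big(q_0^{11}+ts^{11}\big)\,b^2=1 .
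\]
Whenever $D_c$ is smooth, the vectors in $\zz^{14}$ that lie on the cone over $X_{22}$ and satisfy $\ell(\varphi)+cz=1$ are Zariski dense in $X_{22}\setminus D_c$.
\end{example}

Some of the surfaces in Theorem \ref{thm:V5} can be written down without the Betti map.

\begin{example}
Let $N\subset X_5$ be the rational normal quintic $\{[p^5x]\}$, and let $z_0$ be the coefficient of $x^6$. Take $Q=z_0^2+Q_1$, where $Q_1$ is a quadratic form over $\qbar$ vanishing on $N$. Since $p_t^5x=r-tr'/6$ and $Q(p_t^5x)=1$, Lemma \ref{lem:section} applies with $(u,v)=(1,-t/6)$.

For general $Q_1$ the surface $D_Q$ is smooth. Indeed, the only base point of this system is $[xy^5]$, and a general member is smooth there because quadrics generate the ideal of $N$. Thus integral points are potentially dense on the complements of these smooth K3 surfaces.
\end{example}

\section{Further Questions}

The hypothesis on lines in Theorem \ref{thm:MU} is a real limit of the method. If $D$ contains three lines, the map $[p^{11}q:0]\mapsto[p]$ sends the normalization of $\Sigma\setminus D$ to the complement of three points in $\pp^1$. By Siegel's theorem, integral points on $\Sigma\setminus D$ are then never dense. A proof for these surfaces would have to start from a different source of points.

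On $X_5$, equation \eqref{eq:section} asks for more than the argument uses. It would be enough to know that, over some fixed ring $\O_{k,S}$, the binary form $\alpha(t)u^2+2\beta(t)uv+\gamma(t)v^2$ represents a unit for infinitely many $t\in\O_{k,S}$. This is a question about ideal classes in a family of quadratic extensions, and we do not know how to answer it for a general $Q$.

Finally, Theorem \ref{thm:quartic} depends on a family of quadrics touching $D$ along curves, and the identity \eqref{eq:contact} forces $D$ to be singular where $G=H_1=H_2=0$. We do not know a smooth quartic surface in $\pp^3$ whose complement has potentially dense integral points.

\end{document}
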